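\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Characterizing slopes for $T_{5,2}$ via the Burau representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Zhang proved that every rational slope greater than $-1$, other than $0,1,\pm\frac12,\pm\frac13$, is characterizing for the torus knot $T_{5,2}$. We give a simpler proof, which covers $\pm\frac13$ as well. Its main step is a short proof of the theorem of Farber--Reinoso--Wang that knot Floer homology detects $T_{5,2}$. A counterexample would give a $5$--braid with unknotted closure whose reduced Burau matrix has trace $-t^3$, and the unitarity of the Burau representation forbids this.
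\end{abstract}

\section{Introduction}

Let $S^3_{p/q}(K)$ be the result of $\frac pq$--surgery on a knot $K\subset S^3$, where $p,q$ are coprime and $q\ge1$. Write $\cong$ for orientation preserving homeomorphism. One calls $\frac pq$ a {\it characterizing slope} for $K_0$ if $K_0$ is the only knot $K$ with $S^3_{p/q}(K)\cong S^3_{p/q}(K_0)$.

Every rational slope is characterizing for the unknot \cite{KMOS}, and for the trefoils and the figure--eight knot \cite{OSz3141}. For $T_{5,2}$, Ni and Zhang first treated all slopes except the negative integers and finitely many others \cite{NZ1}. In \cite{NZ2} they treated all slopes greater than $-1$ except $0,1,\pm\frac12,\pm\frac13$. This paper gives a simpler proof of the latter theorem, and gains the slopes $\pm\frac13$ at no extra cost.

\begin{thm}\label{thm:main}
Every rational number $\frac pq>-1$ other than $0$, $1$ and $\pm\frac12$ is a characterizing slope for $T_{5,2}$.
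\end{thm}

The hard case is $\frac pq>1$. There a competing knot $K$ has the knot Floer homology of $T_{5,2}$, and Baldwin--Hu--Sivek \cite{BHS} showed that $K$ is then the lift of the axis of a pseudo-Anosov $5$--braid with unknotted closure. Two ways to finish have been known. Ni and Zhang study the induced involution of the surgered manifold, using the orbifold theorem, several theorems on exceptional fillings and the classification of Montesinos links. Farber, Reinoso and Wang \cite{FRW} classify the possible braids by a long analysis of train tracks, and obtain the following.

\begin{thm}[Farber--Reinoso--Wang]\label{thm:detect}
If $\widehat{HFK}(K;\mathbb Q)$ and $\widehat{HFK}(T_{5,2};\mathbb Q)$ are isomorphic as bigraded vector spaces, then $K=T_{5,2}$.
\end{thm}

We do not assume Theorem~\ref{thm:detect}, but give a new proof of it, using neither surgery nor train tracks. The Lefschetz and Poincar\'e--Birkhoff theorems show that the braid has exactly one fixed point, whose orbit links the closed braid three times. This determines the trace of a $4\times4$ unitary matrix. Unknottedness then determines its characteristic polynomial, which turns out to have a root off the unit circle.

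For $|\frac pq|<1$ we keep the lamination argument of \cite{NZ2}, but need it only for fibered knots. Knots of genus one are excluded by a divisibility count in Floer homology. This replaces both the Gabai--Mosher laminations and the work of Boyer--Gordon--Zhang \cite{BGZ} used in \cite{NZ2}.

Some of the ideas have earlier sources. The Floer computations, apart from the divisibility count, are a shortened form of those in \cite{NZ1}. The reduction to a braid is from \cite{BHS}; we recall its proof, starting from their fixed point theorem. Lanneau and Thiffeault \cite{LT} combined orientations of invariant foliations with the Lefschetz formula, and orientability is applied to L-space knots in \cite{FRW,Guo,SS}. Unitarity has been used to constrain polynomials of closed braids since Jones \cite{Jones}.

\section{Proof of Theorem \ref{thm:main}}

We use Floer homology over $\mathbb Q$, and recall the surgery formula of \cite{OSzRat}; see \cite[Sections 2 and 3]{Gainullin} for an account. A knot $J$ of genus $g$ has surjections
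\[
v_s,h_s\colon H_*(A_s^+)\to\mathcal T^+=HF^+(S^3),\qquad s\in\mathbb Z.
\]
On the tower of $H_*(A_s^+)$ the map $v_s$ is $U^{V_s}$, and $V_s-1\le V_{s+1}\le V_s$. Let $G_s(J)=\ker v_{|s|}$, graded so that $v_{|s|}$ preserves degree. By symmetry $G_s\cong\ker h_s$ for $s\le0$. We have
\[
\dim G_s=V_{|s|}+\dim H_{\mathrm{red}}(A_s^+).
\]
Also $G_s=0$ for $|s|\ge g$, and $\dim G_{g-1}=\dim\widehat{HFK}(J,g)>0$ if $g\ge1$ \cite{OSzGenus}. For $T_{5,2}$ and for its mirror, the five-generator complex shows that $\dim G_s=1$ for $|s|\le1$. For $T_{5,2}$ itself, $V_0=V_1=1$.

Let $p>0$, $Y=S^3_{p/q}(J)$, $0\le i<p$ and $s_n=\lfloor(i+pn)/q\rfloor$. Then $HF^+(Y,i)$ is the kernel of a surjection
\[
\bigoplus_{n\in\mathbb Z}H_*(A^+_{s_n})\longrightarrow\bigoplus_{n\in\mathbb Z}\mathcal T_n^+ .
\]
The $n$th summand maps by $v$ to $\mathcal T_n^+$ and by $h$ to $\mathcal T^+_{n+1}$, and $\mathcal T^+_{n+1}$ lies $2s_n$ degrees above $\mathcal T^+_n$. Match the $n$th summand with its image under $v$ if $n\ge0$, and under $h$ if $n<0$. Each tower is used once, except $\mathcal T_0^+$, which is used twice. Counting dimensions in each degree gives an isomorphism of graded vector spaces
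\begin{equation}\label{eq:cone}
HF^+(Y,i)\cong\Big(\mathcal T^+\oplus\bigoplus_{n\in\mathbb Z}G_{s_n}[2\kappa_n]\Big)[d_i].
\end{equation}
Here brackets denote an upward shift, and $d_i$ is the correction term of the same surgery on the unknot. The shift is $\kappa_n=\sum_{0\le j<n}s_j$ for $n\ge0$, and $\kappa_n=\sum_{n<j<0}|s_j|$ for $n<0$. By Ni and Wu \cite{NiWu},
\begin{equation}\label{eq:d}
d(Y,i)=d_i-2\max\{V_{\lfloor i/q\rfloor},V_{\lceil(p-i)/q\rceil}\}.
\end{equation}

Let $\delta(J)$ be the sum over $i$ of the maxima in (\ref{eq:d}), and let $r(J)=\sum_s\dim G_s$. Summing (\ref{eq:cone}) over $i$ gives $\dim HF_{\mathrm{red}}(Y)=q\,r(J)-\delta(J)$. So $Y$ and $\frac pq$ determine both $\delta(J)$ and $r(J)$.

\begin{lem}\label{lem:floer}
Let $S^3_{p/q}(K)\cong S^3_{p/q}(T_{5,2})$.

(a) If $0<|\frac pq|<1$ and $q\ge3$, then $K$ is fibered.

(b) If $\frac pq>1$, then $K$ has the bigraded knot Floer homology of $T_{5,2}$.
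\end{lem}

\begin{proof}
Mirroring both knots if $p<0$, we may assume that $p>0$ and compare $K$ with a knot $J$ which is $T_{5,2}$ or its mirror. Then $\delta(K)=\delta(J)$ and $r(K)=3$. In particular $g=g(K)\ge1$.

(a) If $g\ge2$, then $2\dim\widehat{HFK}(K,g)\le r(K)=3$. So this dimension is $1$, and $K$ is fibered \cite{NiFibred}.

Suppose $g=1$. Since $p<q$, every maximum in (\ref{eq:d}) is $V_0$, so $V_0(K)=V_0(J)$. Measure degrees in each Spin$^c$ structure from its correction term. Then (\ref{eq:cone}) shows that the graded space $\bigoplus_{i,n}G_{s_n}[2\kappa_n]$ is the same for $K$ and $J$. For $K$ it is $G_0(K)^{\oplus q}$, and for $J$ it is
\[
G_0(J)^{\oplus q}\oplus\bigoplus_{j=0}^{q-1}G_1(J)^{\oplus2}\big[2\lfloor j/p\rfloor\big].
\]
Comparing dimensions in the degree of $G_1(J)$ gives $q\mid2p$. This is impossible for $q\ge3$.

(b) Here $\delta(T_{5,2})\ge\min\{p,2q\}>q$. If $V_1(K)$ were $0$, we would have $V_0(K)\le1$ and $\delta(K)\le q$. So $V_0(K)\ge V_1(K)\ge1$, and these already account for all of $r(K)=3$. Thus every $H_{\mathrm{red}}(A_s^+)$ vanishes, and $K$ is an L-space knot with the same numbers $V_s$ as $T_{5,2}$. For an L-space knot these numbers determine the Alexander polynomial, and hence $\widehat{HFK}$ \cite{OSzLens}.
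\end{proof}

For the small slopes we need three standard results on surgery.

{\bf Fact (i)} If $|p-qab|>1$, then $S^3_{p/q}(T_{a,b})$ is Seifert fibered over the orbifold $S^2(|a|,|b|,|p-qab|)$ \cite{Moser}.

{\bf Fact (ii)} If $q\ge2$ and a companion torus of $K$ compresses in $S^3_{p/q}(K)$, then $K$ is an $(a,b)$--cable with $|ab|\ge2$ and $|p-qab|=1$ \cite[Theorem~2.0.1]{CGLS}, \cite{Gordon}.

{\bf Fact (iii)} The stable lamination of a hyperbolic fibered knot $K$ has degeneracy locus $\frac mn$, where either $n=0$ and $m\ne0$, or $n=1$ and $|m|\ge2$ \cite[Theorem~8.8]{Gabai}. If $|pn-qm|\ge3$, then $S^3_{p/q}(K)$ is not Seifert fibered \cite[Theorem~2.5]{Wu}.

\begin{prop}\label{prop:small}
If $0<|\frac pq|<1$ and $q\ge3$, then $\frac pq$ is characterizing for $T_{5,2}$.
\end{prop}

\begin{proof}
Let $Y=S^3_{p/q}(K)\cong S^3_{p/q}(T_{5,2})$. For every integer $m$ with $|m|\ge2$,
\begin{equation}\label{eq:far}
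|p-qm|>(|m|-1)q\ge3.
\end{equation}
So $Y$ is Seifert fibered over $S^2(2,5,|p-10q|)$. It is therefore atoroidal, and its Seifert fibration is unique. By Fact (ii) and (\ref{eq:far}), $K$ is not a satellite. By Lemma~\ref{lem:floer}, $K$ is fibered, so it is not hyperbolic by Fact (iii), (\ref{eq:far}) and $q\ge3$.

Hence $K=T_{a,b}$. By (\ref{eq:far}), $|p-qab|$ is the largest of the three orders in Fact (i). So $\{|a|,|b|\}=\{2,5\}$ and $|p-qab|=|p-10q|$. As $p\ne0$, this gives $ab=10$.
\end{proof}

Proposition~\ref{prop:small} covers the slopes of Theorem~\ref{thm:main} in $(-1,1)$. The slopes greater than $1$ are covered by Lemma~\ref{lem:floer}(b) and Theorem~\ref{thm:detect}, which we now prove.

\section{Proof of Theorem \ref{thm:detect}}

Suppose that $K\ne T_{5,2}$ has the knot Floer homology of $T_{5,2}$. We use the following from \cite[Lemmas 3.2--3.4 and Theorem 3.5]{BHS}. The knot $K$ is hyperbolic and fibered of genus two. Its pseudo-Anosov monodromy $\varphi$ has $m\ge2$ boundary prongs and fractional Dehn twist coefficient $\frac1m$, and $\varphi$ has no fixed points.

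Regard $D\times S^1$, with $D$ a disk, as the exterior of an unknot $A\subset S^3$. Orient everything so that closed braids link $A$ positively, and so that linking numbers between closed braids are counterclockwise winding numbers. When $D\times S^1$ is the mapping torus of a map $f$, write $O_y$ for the closed orbit through a fixed point $y$ of $f$.

\begin{lem}[Baldwin--Hu--Sivek]\label{lem:braid}
There is a pseudo-Anosov map $f$ of $D$ with five marked points, representing a $5$--braid $\beta$, with the following properties.

(1) The closure $B$ of $\beta$ is the unknot.

(2) For some $k\in\{2,3\}$, the stable foliation has $k$ prongs at $\partial D$, and $\beta$ has fractional Dehn twist coefficient $\frac1k$. Each marked point has one prong. There is no other singularity if $k=3$, and exactly one, with three prongs, if $k=2$.

(3) For every fixed point $y$ of $f$, the number $\lk(O_y,B)$ is odd.
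\end{lem}

\begin{proof}
Collapse the boundary of the fiber to a point $x$. Then $\varphi$ becomes a pseudo-Anosov map of a closed genus two surface, with $x$ as its only fixed point. Any such map commutes with a hyperelliptic involution preserving its foliations \cite[Lemma~3.7]{BHS}, and this involution must fix $x$. So $m=2k$ is even, and $\varphi$ descends to a map $f$ of a disk with five marked points and $k$ boundary prongs.

Identify the mapping torus of $f$ with $D\times S^1$ so that the meridian of $K$ projects to $\{\mathrm{pt}\}\times S^1$. The quotient map then extends to a double covering $S^3\to S^3$ branched over $B$, so $B$ is the unknot \cite{Waldhausen}. If $\lk(O_y,B)$ were even, $y$ would lift to two fixed points of $\varphi$. This proves (1) and (3).

The boundary of the fiber covers $\partial D$ twice, so the twist coefficient of $\beta$ is $\frac2m=\frac1k$. By a theorem of Ito and Kawamuro \cite{IK}, quoted in \cite[Section~2.2]{FRW}, a braid with unknotted closure has twist coefficient less than $1$ in absolute value. So $k\ge2$. The marked points are permuted cyclically, so they have a common number $j$ of prongs. If the other singularities have $j_1,j_2,\ldots\ge3$ prongs, the Euler--Poincar\'e formula reads
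\[
(2-k)+5(2-j)+\sum_\nu(2-j_\nu)=4.
\]
Hence $j=1$ and $\sum_\nu(j_\nu-2)=3-k$, which gives (2).
\end{proof}

Note that $f$ fixes no marked point and no point of $\partial D$. Recall that a regular fixed point of a pseudo-Anosov map has index $-1$ if the orientation of its stable leaf is preserved, and $+1$ otherwise. A fixed singularity with $j$ prongs has index $1-j$ if its prongs are fixed, and $+1$ if they are rotated.

\begin{prop}\label{prop:onefixed}
The map $f$ has exactly one fixed point $z$. It has index $1$, and $\lk(O_z,B)=3$.
\end{prop}

\begin{proof}
If $k=2$, let $z$ be the $3$--pronged singularity, which is necessarily fixed, and put $Z=O_z$. We may arrange that $Z=\{z\}\times S^1$. If $k=3$, let $Z$ be empty.

The stable foliation defines a line field on $S^3\setminus(A\cup B\cup Z)$ tangent to the disks $D\times\{\mathrm{pt}\}$. For a loop $\gamma$ in this complement, let $w(\gamma)$ be the number of counterclockwise half-turns that the line field makes along $\gamma$, in the product framing. We claim that
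\begin{equation}\label{eq:w}
w(\gamma)=\lk(\gamma,B)-\lk(\gamma,Z)-\lk(\gamma,A).
\end{equation}
Indeed $w$ is a homomorphism on first homology, so it is a combination of these linking numbers. A small circle around a $j$--pronged singularity has $w=2-j$, which gives the first two coefficients. For the third, take a curve parallel to a boundary orbit in the suspension of the boundary prongs. It links $B$, $Z$ and $A$ respectively $5$, $3-k$ and $k$ times. It goes once around $\partial D$ and the line field is radial along it, so $w=2=5-(3-k)-k$. This proves (\ref{eq:w}).

A regular fixed point $y$ has index $-1$ exactly when $w(O_y)$ is even. Since $\lk(O_y,A)=1$ and $\lk(O_y,B)$ is odd, (\ref{eq:w}) gives
\begin{equation}\label{eq:sign}
\ind(y)=-1\quad\Longleftrightarrow\quad\lk(O_y,Z)\text{ is even}.
\end{equation}
The indices of the fixed points of a map of the disk sum to $1$. So $Z$ is not empty, and $k=2$.

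Let $\ell=\lk(Z,B)$, which is odd, and let $\rho\in\frac13\mathbb Z$ be the rotation number of the prongs at $z$ in the product framing. The suspension of these prongs contains a curve running three times along $Z$. It links $B$, $Z$ and $A$ respectively $3\ell$, $3\rho$ and $3$ times. The line field is again radial along it, so (\ref{eq:w}) reads $6\rho=3\ell-3\rho-3$. Thus
\begin{equation}\label{eq:rho}
3\rho=\ell-1\ \text{ is an even integer.}
\end{equation}

Consider the double cover of $D$ branched at $z$, which is again a disk. Let $\tilde f$ be the lift of $f$ with rotation number $\rho/2$ at the branch point. Its other fixed points are the preimages of the fixed points $y\ne z$ with $\lk(O_y,Z)$ even, and they all have index $-1$ by (\ref{eq:sign}). The branch point has index $1$ or $-5$, and the indices sum to $1$. So there are no such points $y$, and the prongs at the branch point are rotated, that is, $\rho/2\notin\mathbb Z$.

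By (\ref{eq:rho}) it follows that $\rho\notin\mathbb Z$, so $z$ has index $1$ for $f$. Any other fixed point of $f$ would have index $+1$ by (\ref{eq:sign}). Hence there is none.

Finally, blow up $z$ to a circle. Then $f$ becomes a homeomorphism of a closed annulus with no fixed point. It preserves the area given by the product of the two transverse measures, and it has a lift to the universal cover with boundary rotation numbers $\frac12$ and $\rho$. By the Poincar\'e--Birkhoff theorem (see \cite{Franks}), an integer strictly between these two numbers would force a fixed point. So $0<\rho<1$, and (\ref{eq:rho}) gives $\rho=\frac23$ and $\ell=3$.
\end{proof}

Let $\psi_t$ be the reduced Burau representation of the $5$--strand braid group. It has dimension $4$, and each standard generator has determinant $-t$. We need three classical facts about it.

{\bf Fact (iv)} If $f$ represents $\beta$ and has finitely many fixed points, none of them marked, then $\tr\psi_t(\beta)=-\sum_y\ind(y)\,t^{\lk(O_y,B)}$. This is the Lefschetz formula with twisted coefficients \cite{Fried,Matsuoka}.

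{\bf Fact (v)} If $\beta$ has exponent sum $\varepsilon$ and unknotted closure, then Burau's formula for the Alexander polynomial \cite[Chapter~3]{KT} gives
\[
\det(I-\psi_t(\beta))=t^{\varepsilon/2}(t^{-2}+t^{-1}+1+t+t^2).
\]

{\bf Fact (vi)} For $t=e^{i\theta}$ with $|\theta|<2\pi/5$, the representation $\psi_t$ is unitary. Indeed, in a suitable basis it preserves the tridiagonal Hermitian form with diagonal entries $2\cos(\theta/2)$ and adjacent entries $-1$ \cite{Squier}. The least eigenvalue of this form is $2\cos(\theta/2)-2\cos(\pi/5)>0$.

\begin{prop}\label{prop:burau}
No $5$--braid $\beta$ with unknotted closure has $\tr\psi_t(\beta)=-t^3$.
\end{prop}

\begin{proof}
Suppose that $\beta$ is such a braid. Its exponent sum $\varepsilon$ is even, since its permutation is a $5$--cycle, and $\varepsilon\le4$ by Bennequin's inequality \cite{Bennequin}. Put
\[
n=6-\varepsilon/2\ge4,\qquad\theta=\pi/n,\qquad t=e^{i\theta},
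\]
so that $t^{\varepsilon/2}=-t^6$. The matrix $M=t^{-3}\psi_t(\beta)$ is unitary by Fact (vi). It has determinant $t^{\varepsilon-12}=1$ and trace $-1$. So its characteristic polynomial is
\[
\chi(u)=u^4+u^3+bu^2+u+1
\]
with $b$ real. Since $\chi$ has no root in $(-\infty,-1)$, we have $b=\chi(-1)\ge0$.

On the other hand,
\[
\det(I-\psi_t(\beta))=t^{12}\chi(t^{-3})=t^6(b+2\cos3\theta+2\cos6\theta).
\]
Comparing with Fact (v) gives
\begin{align*}
-b&=1+2\cos\theta+2\cos2\theta+2\cos3\theta+2\cos6\theta\\
&=1+4\cos2\theta\,(\cos\theta+\cos4\theta).
\end{align*}
If $n=4$, then $\cos2\theta=0$. If $n\ge5$, then $\cos2\theta>0$, and $4\theta\le\pi-\theta$ gives $\cos\theta+\cos4\theta\ge0$. In both cases $b\le-1$, a contradiction.
\end{proof}

By Proposition~\ref{prop:onefixed} and Fact (iv), the braid of Lemma~\ref{lem:braid} has Burau trace $-t^3$, which contradicts Proposition~\ref{prop:burau}. This proves Theorem~\ref{thm:detect}, and with it Theorem~\ref{thm:main}.

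\end{document}
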